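\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{EVEN POWERS, CAUSALITY AND DRELL-YAN PRODUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, to all orders in non-abelian perturbation theory, the
Drell-Yan cross section contains no linear or higher odd power of an
infrared mass when the lepton pair carries more than half of the collision
energy. This covers all $Q^2/s>1/4$, with arbitrary smooth weights in
rapidity and transverse momentum. No eikonal approximation is made and
Glauber exchanges are included. The proof consists of (a) an integrality
property of Feynman graphs in Euclidean kinematics, (b) its continuation to
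the physical region by causality and (c) a bound on pairs produced long after
the collision.
\end{abstract}

\section{Probing long distances with a mass}

A factorization theorem controls a hard cross section at leading power in
$\Lambda/Q$. For most collider observables no operator product expansion
tells us what comes next, and one turns to Feynman diagrams instead. The
propagators are given a small mass $\lambda$, and a term
$\lambda^a\ln^b\lambda$ that is not analytic in $\lambda^2$ is read as the
signal of a correction $(\Lambda/Q)^a$. For one chain of fermion loops in an
inclusive observable, this amounts to locating the infrared (IR)
renormalons~\cite{BBZ}. The case $a=1$ matters most.

For Drell-Yan (DY) production, threshold resummation at first suggested a
$1/Q$-correction~\cite{CS}. Beneke and Braun found that it cancels for one
gluon, once wide-angle emission is treated exactly~\cite{BB}. The
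cancellation was traced to the KLN and Low theorems and extended to all
orders in an abelian theory~\cite{AZ}. Multi-parton factorization~\cite{QS}
and joint resummation~\cite{LSV} also point to even powers. Korchemsky
argued, however, that correlations between Glauber and radiated gluons could
produce a linear term in non-abelian two-loop graphs~\cite{KOR}. Beneke's
review~\cite{BEN} leaves the question open and notes that the eikonal
approximation itself might fail at this accuracy. The one-gluon result has
since been extended to rapidity and transverse momentum
distributions~\cite{DIFF}. The closest recent work is that of Fontes,
Horstmann, Melnikov and Tagliabue~\cite{FHMT}. They generate $\lambda$ by the
Higgs mechanism and show that linear terms cancel through order $\alpha_s^2$
in heavy quark pair production by a neutral current. We know of no all-order
non-abelian result for the DY cross section.

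Here we give one for the full cross section. The cancellation takes place in
the sum over cuts of each graph, whatever its colour factor and numerator. It
rests on causality and on the presence of only two light-like directions. (In
wide-angle scattering half-integer powers do occur~\cite{GHJM}.) The use of
causality against Glauber exchange comes from the leading-power factorization
proofs~\cite{CSS}. Unlike these, we need no classification of Minkowski
momentum regions.

\section{Drell-Yan production on a closed time path}

Write $t=x^0$ and $x^\pm=t\pm x^3$. Let $e_0$ be the unit time vector, $|x|$
the Euclidean norm and $[a]_+=\max(a,0)$. The incoming momenta are
light-like, $p_1\cdot x=\omega x^-$ and $p_2\cdot x=\omega'x^+$, so that
$s=4\omega\omega'$. The pair has momentum $q=\xi p_1+\xi'p_2+q_\perp$ and cms
energy $(\xi+\xi')\sqrt s/2$. We consider the region
\be
\label{region}
\omega,\omega'>0,\qquad q\ \mbox{future time-like},\qquad \xi+\xi'>1 .
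\ee
It contains the entire phase space for $z=Q^2/s>1/4$, including $z=1$ and
$q_\perp=0$. The hard scale is our unit of mass, and $c$, $C$ denote positive
constants that may change from line to line.

Let $G$ be any graph with four amputated legs and two current vertices, in
which every vertex is connected to a current. Its numerator is any polynomial
in the momenta. A line of mass $m$ has the propagator
\be
\label{prop}
D(\sigma)=\int_0^\infty\!\frac{d\alpha}{(4\pi\alpha)^2}\,
\chi(\alpha/\ell^2)\,e^{-m^2\alpha-\sigma/4\alpha},\qquad \sigma=-x^2 ,
\ee
where $\chi(0)=0$, $\chi(\infty)=1$ and
$\beta\chi'(\beta)\propto\exp(-\beta^{1/4}-\beta^{-1/4})$. This ultraviolet
cut-off is a continuous superposition of Pauli-Villars subtractions. The
function $\chi$ is analytic and bounded for $|\arg\beta|\le5\pi/4$ and reaches
both limits faster than any power. For the line $e$ we take
\be
\label{masses}
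m_e^2=c_e\,\mu^{n_e},\qquad \ell^2=c_0\,\mu^{n_0},\qquad
\mu\equiv\lambda^2\le1,
\ee
with arbitrary integers $n_e,n_0\ge0$, with $0<c_0\le1$ and
$0<c_e\le m_0^2$. The basic case is $n_e=1$, $n_0=0$. The general case will
let us remove the cut-off and make the quarks massless in Sect.~7.

Let $W_G(\omega,\omega',q)$ be the sum over the cuts of $G$ in forward
kinematics. Our result is the following.

\medskip
{\em Let $\varphi$ be smooth with compact support in (\ref{region}), and let
$m_0$ be small enough, depending on $G$ and on this support. Then, as
$\lambda\to0$, there is an asymptotic expansion to all powers,}
\be
\label{main}
\Sigma_G\equiv\int d\omega\,d\omega'\,d^4q\;\varphi\,W_G\;\sim\;
\sum_{j\ge j_0}\sum_{k=0}^{k_j}c_{jk}\,\lambda^{2j}\ln^k\lambda ,
\ee
{\em in which $j$ takes only integer values.}
\medskip

The weight $\varphi$ can contain parton densities, the lepton tensor and a
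smooth acceptance.

The cross section is an expectation value of $J(y_2)J(y_1)$ in the incoming
state, so we use the closed time path. The current at $y_1$ lies on the
time-ordered ($+$) branch, that at $y_2$ on the other ($-$) branch, and all
other vertices are summed over both. For massive lines this defines a
covariant tempered distribution in $y_1$, $y_2$ and the positions $x_j$ of the
four legs. We use three standard properties, which hold graph by
graph~\cite{CTP}.
\begin{itemize}
\item[(i)] It vanishes unless each $x_j$ lies in the causal past of $y_1$ or
$y_2$ (the largest time equation).
\item[(ii)] The momentum $P_X$ flowing from the $+$ to the $-$ branch lies in
the closed forward cone.
\item[(iii)] The branches may be joined at any time $t_0$ later than the
currents, and the vacuum boundary condition is implemented by tilting them to
$x\pm i\delta\,(t_0-t)e_0$. For space-like $y_1-y_2$ and leg weights
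$e^{P_j\cdot x_j}$ with small forward $P_j$, the tilt can be completed to a
Wick rotation.
\end{itemize}

We weight the legs with $f_1(x_1^-)$, $f_2(x_2^+)$, $f_3(x_3^-)$,
$f_4(x_4^+)$, where $f_j(y)=\int d\omega\,\hat f_j(\omega)e^{-i\omega y}$. Leg
momenta in the numerator are absorbed in the $f_j$. Each leg also carries a
switching factor $\exp(\varepsilon t-\varepsilon'|x|^2)$, and Sect.~4 shows
that the limit $\varepsilon,\varepsilon'\to0$ exists. With
$y_{1,2}=Y\pm x/2$ the result is
\be
\label{H}
H(f;y_1,y_2)=\int\prod_j d\omega_j\,\hat f_j(\omega_j)\;
e^{-i(\omega_1+\omega_3)Y^--i(\omega_2+\omega_4)Y^+}\,W(\omega_j,x).
\ee
The production rate at the point $Y$ is
\be
\label{rate}
\Sigma(Y)=\int d^4x\,g(x)\,H(f;Y+x/2,Y-x/2),\qquad
g(x)=\int d^4q\,\hat g(q)\,e^{iq\cdot x}.
\ee
Integration over $Y^\pm$ sets $p_3=-p_1$ and $p_4=-p_2$. By (ii), a future
time-like $q$ then forces legs 1, 2 onto the $+$ branch and legs 3, 4 onto the
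$-$ branch, which leaves the usual cut diagrams. Thus, up to normalization,
\be
\label{total}
\Sigma_G=\int dY^+dY^-\,\Sigma(Y),\qquad
\varphi=\hat f_1(\omega)\hat f_3(-\omega)\hat f_2(\omega')\hat f_4(-\omega')
\,\hat g(q).
\ee
It suffices to treat such products, with smooth factors of small support. A
partition of unity and a Fourier series write any $\varphi$ as a rapidly
convergent sum of them, and each estimate below involves only finitely many
derivatives of the weights.

\section{Euclidean kinematics: why the powers are even}

Take $Y=0$, $x$ space-like and $f_j(y)=e^{\kappa_jy}$ with $\kappa_j>0$. We
call the resulting values of $H$ its Euclidean values, $E$. Regard $G$ as an
electrical network with resistances $\alpha_e$ and merge $y_1$, $y_2$ into one
root. By the matrix-tree theorem, the determinant and the inverse of the
Laplacian are
\be
\label{trees}
\cU=\sum_T\prod_{e\in T}\alpha_e^{-1},\qquad
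G_{ij}=\frac1{\cU}\sum_F\prod_{e\in F}\alpha_e^{-1}.
\ee
Here $T$ runs over spanning trees, and $F$ over spanning forests with two
components, one containing the root and the other the legs $i$ and $j$. For
weights $e^{P_j\cdot x_j}$, the Gaussian integral over the vertices gives the
factor $\exp(-\sum_{ij}P_i\cdot P_j\,G_{ij})$. Since $G_{ij}\ge0$, the
parametric integral is analytic for all forward $P_j$. By (i), so is the
real-time expression, and by (iii) the two agree. In the light-like limit,
dominated convergence gives
\begin{align}
\label{E}
E&=\int\prod_e d\alpha_e\,\chi(\alpha_e/\ell^2)\;
\frac{\cal P}{\cU^{\,r}}\;e^{\Psi-\Phi},\\
\Phi&=\sum_e m_e^2\alpha_e
+4\sum_{i=1,3}\,\sum_{j=2,4}\kappa_i\kappa_jG_{ij}-\frac{x^2}4\,A .\nonumber
\end{align}
The power $r$ is an integer, and ${\cal P}$ is a polynomial in
$\alpha_e^{\pm1}$, $\kappa_j$ and $x$. The quantity $A$ is the effective
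conductance between $y_1$ and $y_2$, so $A\,\cU$ is the tree sum of the
unmerged graph. Finally $\Psi=\sum_j(h_j-\frac12)P_j\cdot x$, where $h_j$ is
the potential of leg $j$ when $y_1$ and $y_2$ are held at 1 and 0. The product
$h_j\,\cU$ is a partial sum of $\cU$.

We claim that {\em the Mellin transform $\int_0^1d\mu\,\mu^{-u-1}E$ is
meromorphic, with poles only at integer $u$.} We use the geometric form of
sector decomposition and of the expansion by regions~\cite{GEOM}. (For
all-order results on regions of wide-angle amplitudes, see
Ref.~\cite{MA}.) The Laurent polynomial
\be
\label{Q}
{\cal Q}=\cU\cdot\cU(1+\Phi)\cdot(1+\mu)\cdot\prod_e(\alpha_e+\ell^2)
\ee
in $\alpha_e$ and $\mu$ has positive coefficients and a Newton polytope of
full dimension. Triangulate its normal fan without adding rays. On a cone with
primitive integer generators $(w_i,\nu_i)$, $\nu_i\ge0$, put
$\alpha_e=\prod_i s_i^{-w_{ie}}$ and $\mu=\prod_i s_i^{\nu_i}$ with
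$0<s_i\le1$. Each factor of (\ref{Q}) becomes a monomial times a polynomial
that is positive on the closed cube. Hence $\chi(\alpha_e/\ell^2)$, $e^\Psi$
and $e^{-\Phi}$ are smooth on the closed cube, and the cone contributes
\be
\int\prod_i\frac{ds_i}{s_i}\,s_i^{\,k_i-\nu_iu}\;{\cal F}(s)
\ee
with integer $k_i$ and smooth ${\cal F}$, locally uniformly in $\kappa_j$ and
$x$. If $\Phi$ is unbounded along the ray $i$, then ${\cal F}$ vanishes to all
orders at $s_i=0$. It also does so if $\nu_i=0$, because some $\alpha_e$ then
tends to zero or infinity at fixed $\mu$. The other rays give poles at
$u\in\mathbb Z/\nu_i$, and we must show that they have $\nu_i=1$. In other
words, if $(w,1)$ is normal to a facet and $\Phi$ stays bounded for
$\alpha_e=\mu^{-w_e}$, then all $w_e$ must be integers.

For any real $w$, let $T$ be a spanning tree of least weight
$w(T)=\sum_{e\in T}w_e$. For $e\notin T$, let $T_e$ be the tree path joining
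the ends of $e$. A tree is minimal exactly when $w_f\le w_e$ for all
$f\in T_e$. Let $\Pi_j$ be the tree path from leg $j$ to the root. Then {\em
the four $G_{ij}$ in $\Phi$ are bounded if and only if $w=a+b$, where}
\be
\label{split}
\begin{gathered}
a_f\le a_e,\quad b_f\le b_e\qquad(e\notin T,\ f\in T_e),\\
b_f\le0\quad(f\in\Pi_1\cup\Pi_3),\qquad a_f\le0\quad(f\in\Pi_2\cup\Pi_4).
\end{gathered}
\ee
This is a variant of Frank's weight splitting for the intersection of two
matroids~\cite{FRANK}. One may think of $a$ and $b$ as the scaling exponents
of the two light-cone components.

Suppose first that (\ref{split}) holds, so that $T$ is minimal for $a$, for
$b$ and for $w$. A forest $F$ in (\ref{trees}) is completed to a spanning tree
by some $f\in\Pi_i$, so $b(F)\ge b(T)-b_f\ge b(T)$. Using $\Pi_j$ instead
gives $a(F)\ge a(T)$. Thus $w(F)\ge w(T)$ and $G_{ij}$ is bounded.

Conversely, suppose the $G_{ij}$ are bounded. Call $f_0,e_1,f_1,\dots,e_k,f_k$
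an alternating sequence if $f_l\in T$ and $f_{l-1},f_l\in T_{e_l}$. Its value
is $\sum_{l\ge1}(w_{f_l}-w_{e_l})$, plus $[w_{f_0}]_+$ if
$f_0\in\Pi_1\cup\Pi_3$. No step increases the value, so there is a largest
value $a_f$ among the sequences ending at $f$. Put $a_e=\max_{f\in T_e}a_f$
(zero if $T_e$ is empty) and $b=w-a$. All of (\ref{split}) but the last
condition holds by construction.

If the last condition failed, some sequence from a $\Pi_i$, $i=1,3$, to a
$\Pi_j$, $j=2,4$, would have $\sum w_{f_l}>\sum w_{e_l}$. Take a shortest one.
Deleting an adjacent pair $f,e$ does not decrease
$\sum w_{f_l}-\sum w_{e_l}$, so this sequence has no repetitions or shortcuts.
That is, $T_{e_l}$ contains only $f_{l-1}$ and $f_l$ among its tree edges,
$\Pi_i$ only $f_0$, and $\Pi_j$ only $f_k$. Let $F=T-\{f_l\}+\{e_l\}$, and add
an auxiliary edge from leg $i$ to the root. The matrix that expresses this
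edge and the $e_l$ through the $f_l$ is triangular with diagonal entries
$\pm1$, so we obtain a spanning tree. The same holds for leg $j$. Hence $F$
occurs in $G_{ij}$. But $w(F)<w(T)$, so $G_{ij}$ would be unbounded. This
proves (\ref{split}).

Now let $\Phi$ be bounded along $w$. For a function $\phi$ of period one with
$\phi(0)=0$, consider
\be
\label{perturb}
a_e\to a_e+\epsilon\,\phi(a_e),\qquad b_e\to b_e-\epsilon\,\phi(-b_e).
\ee
For small $\epsilon$ of either sign this preserves (\ref{split}), since equal
values remain equal and zeros remain zero. It also leaves every integer $w_e$
unchanged. It therefore preserves $w_e\le n_e$, which is the condition for the
mass terms to be bounded. It preserves the absence of a path from $y_1$ to
$y_2$ with all $w_e<0$, which is the condition for $A$ to be bounded. So
$\Phi$ stays bounded, $T$ stays minimal, and the order in $\mu$ of every
factor of (\ref{Q}) is an affine function of $\epsilon$. All monomials of
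${\cal Q}$ that dominate at $\epsilon=0$ must then dominate on the whole
interval. If some $w_e$ is not an integer, we can choose
$\phi(a_e)\ne\phi(-b_e)$, so that $w$ really moves. This is impossible for a
facet, which has only one normal direction. The claim follows.

\section{Complex contours and power bounds}

To leave Euclidean kinematics we need bounds that lose only a fixed power of
the masses. We get them by moving all vertices onto a contour
\be
\label{contour}
\Gamma=\{\tau\,(x\pm i\delta V(x)):\ t\le2\},\qquad \tau\ge1,\quad
\delta\ \mbox{small}.
\ee
The real vector field $V$ is Lipschitz, future time-like for $t<2$, and zero
at $t=2$, where the two sheets join. Define
$\cC(k)=k\cdot(k^\nu\partial_\nu V)$ and $\beta_\pm=-\partial_\pm V^\mp$. We
call $V$ admissible if, almost everywhere,
\begin{itemize}
\item[(A)] for $-1<t<2$, $\cC(k)\le-c|k|^2$ for all null $k$;
\item[(B)] for $t<-1$, $V_\perp=0$, $V^\pm$ are independent of $x_\perp$,
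$\beta_\pm\ge c|t|^{-3/2}$ and $\partial_+V^++\partial_-V^-\le-c$.
\end{itemize}
These fields form a convex set that contains the tilt $(2-t)e_0$. It also
contains $v+\eta e_0$, where
\be
\label{simple}
v^\pm=\min([-x^\pm]_+,\,2-t),\qquad v_\perp=0,\qquad \eta=1-(3-t)^{-1/2}.
\ee

Take two distinct points of $\Gamma$ with real parts $\tau x$ and $\tau x'$.
Let $k=x-x'$, $R=\max(|x|,|x'|)$, and let $\tau^2\hat\sigma$ be the argument of
their propagator. We show that $\hat\sigma\ne0$ and
\be
\label{geom}
\begin{gathered}
|\arg\hat\sigma|\le\pi+C\delta,\qquad
|\arg\hat\sigma|\le\pi-c\delta\ \ \mbox{if}\ |\hat\sigma|\ge C,\\
|\hat\sigma|\ge c\,\delta^2|k|^2R^{-3/2}\ \ \mbox{if}\ |k|\ge C .
\end{gathered}
\ee
Introduce
\[
\cN=\beta_+(k^+)^2+\beta_-(k^-)^2+|k^+k^-|+k_\perp^2 .
\]
Conditions (A) and (B), with $k^+k^-=k^2+k_\perp^2$, give
$-\cC(k)\ge c\,\cN-C|k^2|$ for all $k$. The last term can be omitted if $t<-1$
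and $k^2\ge0$. From now on let $\cN$ and $\beta_\pm$ denote averages over the
segment from $x'$ to $x$, and let $p$ be the fraction of the segment with
$t>-1$. Then $p\le C\beta_\pm$, and $\Delta=V(x)-V(x')$ obeys
\[
|\Delta^\pm|\le C(|k^\pm|+\beta_\mp|k^\mp|+p|k|),\qquad
|\Delta_\perp|\le Cp|k| .
\]
It follows that
\be
\label{ineq}
-k\cdot\Delta\ge c\,\cN-C|k^2|,\qquad |k\cdot\Delta|+|\Delta^2|\le C\cN .
\ee
For time-like $k$ the term $C|k^2|$ carries a factor $p\le3/|k^0|$. Hence
$-k\cdot\Delta\ge c\,\cN$ for large time-like $k$.

If both points lie on the $+$ sheet,
$\hat\sigma=-k^2+\delta^2\Delta^2-2i\delta\,k\cdot\Delta$. When $|k^2|$ is
less than a small multiple of $\cN$, (\ref{ineq}) gives
$\im\hat\sigma\ge c\delta\cN\ge c\delta|\hat\sigma|$. The same holds for large
time-like $k$. Otherwise $\hat\sigma=-k^2(1+O(\delta))$. In every case
$|\hat\sigma|\ge c\delta\cN$, and (\ref{geom}) follows. The $-$ sheet is the
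complex conjugate.

If the points lie on opposite sheets, $\hat\sigma=-(k+i\delta S)^2$ with
$S=V(x)+V(x')$. In the rest frame of $S$ this is a product of two numbers with
real part $\delta\sqrt{S^2}$. So $|\arg\hat\sigma|<\pi$ and
$|\hat\sigma|\ge\delta^2S^2$. Moreover $\re\hat\sigma\ge-k^2$, and for large
time-like $k$ we have $|k\cdot S|\ge|k\cdot\Delta|\ge ck^2$. This gives the
second bound in (\ref{geom}). The third is clear if $|\vec k|\ge2|k^0|$.
Otherwise the earlier point has $|t|\ge c|k|$. Integrating (A) and (B) gives
$V^\pm\ge c$ and $V^0\ge c|t|$ there, so $S^2\ge c|k|$, as required. When one
point lies at $t=2$, both descriptions apply and give the same branch of
$\arg\hat\sigma$, because $\im\hat\sigma$ has the sign of the other point's
sheet for causal $k$, and $\re\hat\sigma>0$ for space-like $k$.

Next we bound the propagator for $\vartheta=\arg\sigma$,
$|\vartheta|\le5\pi/4$. In (\ref{prop}), integrate along
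$\arg\alpha=\vartheta$ up to $|\alpha|=\alpha_0=|\sigma|^{1/2}/2m$, then along
a circle to the real axis, and then to infinity. On this path
\[
\re\,(m^2\alpha+\sigma/4\alpha)\ge
m|\sigma|^{1/2}\gamma+m^2[\,|\alpha|-\alpha_0]_+ ,
\]
where $\gamma=\frac12\cos^2(\vartheta/2)$ for $|\vartheta|\le\pi$ and
$\gamma=\cos(\vartheta/2)$ beyond. Put $\theta=\mu\,\partial/\partial\mu$. With
(\ref{geom}) we find on $\Gamma$
\be
\label{Dbound}
|\partial_\sigma^i\theta^jD|\le C_{ij}\,\ell^{-2-2i}\delta^{-2j}
\exp\big(C\delta m\tau-c\,\delta^2m|\sigma|^{1/2}\big).
\ee
Let the currents lie on $\Gamma$ within a distance $C\tau$ of the origin. If
the farthest vertex is at a large distance $\tau R$, some line on its path to
a current has $|k|\ge cR$. That line supplies a factor
$\exp(-c\delta^3m\tau R^{1/4})$, while numerators and volume grow as a fixed
power of $\tau R$. Therefore
\be
\label{master}
|\theta^jH|\le C_j\,(m_{\min}\ell)^{-M}\,(\tau/\delta)^{M_j}\,
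e^{C\delta m_0\tau}\prod_{i=1}^4\sup_\Gamma|f_i| ,
\ee
with $M$ independent of $j$. The same bound holds for any logarithmic
derivatives with respect to the masses and $\ell$.

We still have to check that the integral over $\Gamma$ is $H$. We only need
fields with $V^\pm\le C(1+|x^\pm|)$, and entire weights with
$|f(y)|\le C\exp(c\,[4(\im y)^2-(\re y)^2])$. Keep $\varepsilon'>0$ and
interpolate linearly from the tilt $\delta_1(2-t)e_0$, with
$\delta_1^2\ll\varepsilon'$, to $\delta V$. The weights, including the
switching factors, stay bounded and the integrals converge uniformly. The
integrand is holomorphic where no two vertices coincide, and locally Lipschitz
everywhere thanks to the cut-off, so Stokes' theorem applies.

The currents move with the contour. They can also be displaced slightly in any
complex direction by a local change of $\Gamma$. Such a change alters
$\hat\sigma$ by a small relative amount, because with one point near a current
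the estimates above give $|\hat\sigma|\ge c\min(|k|,|k|^2)$ on the same sheet
and $|\hat\sigma|\ge c(1+|k|)$ on the other, at fixed $\delta$. The integral is
thus locally holomorphic in $y_1$, $y_2$. It is the continuation of $H$ to
forward time-like $\im(y_1-y_2)$, which exists by (ii). On the final contour
the $f_i$ are bounded by themselves. Dominated convergence then removes
$\varepsilon$ and $\varepsilon'$, in either order.

\section{Returning to the physical region}

Apply (\ref{master}) to $y_{1,2}=\pm x/2$ and the packets
$f_j(y)=\exp(-i\omega_jy-(y-u_j)^2)$. Use $\tau=4(1+|x|)$ and the field
$v+\eta e_0$, with its origin moved to $-\tau e_0$, so that $v=0$ at both
currents. The packets are uniformly bounded on $\Gamma$ as soon as
\[
\delta\le\frac{c}{(\tau+\sum|u_j|)(1+\sum|\omega_j|)} .
\]
They remain so after an imaginary translation of order $\delta\tau$, which
restores $Y=0$. Hence $H$ at $x+i\epsilon e_0$ is bounded by a polynomial in
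$|x|$, $u_j$, $\omega_j$ and $1/\epsilon$. A holomorphic function with such a
bound has a tempered boundary value, controlled by the same
constants~\cite{HOR}. Every Schwartz function is a superposition of our
packets with rapidly decreasing coefficients. We conclude that
\be
\label{temp}
\theta^jW=O\big((m_{\min}\ell)^{-M}\big)
\quad\mbox{as a tempered distribution in }\omega_j,\,x .
\ee
The order of the distribution may depend on $j$, but $M$ does not. For bounded
$x$ the estimates are uniform in $\varepsilon$ and $\varepsilon'$, so the
Euclidean values of $W$ are those of Sect.~3. For $\varepsilon=0$ they are
uniform for all $x$. Properties (i) and (ii) therefore pass to the limit in
the following form.
\begin{itemize}
\item[(C)] At $Y=0$, $H$ vanishes if some $f_j(y)$ is supported in $y>|x|$.
\item[(S)] The Fourier transform of $W$ in $x$ is supported where
$C\sum_j|\omega_j|\,e_0-q$ lies in the closed forward cone.
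\end{itemize}

{\em A tempered distribution with properties (C) and (S) vanishes if its
Euclidean values do.} The argument is that of Reeh and Schlieder~\cite{RS}.
Smear $x$ over a compact space-like set. By (C), the Euclidean values are the
Laplace transform of a tempered distribution supported in a translated
orthant. If they vanish, the distribution vanishes for all $\omega_j$ and
space-like $x$. Now smear the $\omega_j$ over a compact set. By (S), the result
is the boundary value of a function of $x$ holomorphic in a tube. It vanishes
on an open real set, and so vanishes identically.

Next we show that $W$ has an asymptotic expansion at all. We use three facts
about modules over the Weyl algebra~\cite{DMOD}. An analytic function whose
derivatives span a finite-dimensional space over the rational functions is
holonomic. The integral of a holonomic function is holonomic if no boundary
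terms arise. Finally, a holonomic function $E$ satisfies an equation
\be
\label{bfun}
B(\theta)\,E=\mu\,\cD\,E ,
\ee
where $B$ is a non-zero polynomial with constant coefficients, and $\cD$ is a
polynomial in $\mu$, $\theta$, the other variables and their derivatives.

The integrand of (\ref{E}) is of the required type, since $\chi$ obeys a linear
differential equation with rational coefficients. It vanishes faster than any
power, with all derivatives, at $\alpha_e=0$ and $\infty$. So (\ref{bfun})
holds. Put $\kappa_j=-i\omega_j$ in $\cD$. Differential operators with
polynomial coefficients preserve (C) and (S), so the uniqueness statement shows
that $W$ obeys (\ref{bfun}) too. Since $\cD$ commutes with $\theta$ up to terms
with a further factor $\mu$, iteration gives
\be
\label{iter}
B_K(\theta)\,W=\mu^K\cD_KW,\qquad B_K(\theta)=\prod_{l=0}^{K-1}B(\theta-l),
\ee
with $\cD_K$ of the same type. By (\ref{temp}) the right hand side is
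$O(\mu^{K-M'})$, with $M'$ independent of $K$.

In the variable $\ln\mu$, (\ref{iter}) is an inhomogeneous equation with
constant coefficients. Solving it shows that $W$ is a finite sum of terms
$W_{ak}\,\mu^a\ln^k\mu$, up to $O(\mu^{K-M'-1})$. The coefficients $W_{ak}$ are
tempered and inherit (C) and (S). A term $\mu^a\ln^k\mu$ in $E$ produces a pole
of the Mellin transform at $u=a$. By Sect.~3, the Euclidean values of $W_{ak}$
therefore vanish for non-integer $a$. Hence
\be
\label{prompt}
W_{ak}=0\qquad\mbox{unless }a\in\mathbb Z .
\ee
Thus the rate $\Sigma(Y)$ at fixed $Y$ has only even powers of $\lambda$. So
far we have not used the restriction $\xi+\xi'>1$.

\section{Late pairs: prompt vs.\ secondary production}

The integral over $Y$ could still generate odd powers from times of order
$1/\lambda$, and pairs can indeed be made late. Let each beam split into two
collinear partons of equal energy, and let these scatter at right angles at
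two separate points of the transverse plane. Two of the products can then meet
head-on and annihilate, with $Q=\sqrt s/2$. This process lies on the boundary
of (\ref{region}). We show that inside (\ref{region})
\be
\label{late}
|\theta^j\Sigma(Y)|\le C_{jn}\,(m_{\min}\ell)^{-M}(1+|Y|)^{-n}
\qquad\mbox{for all }j,\,n .
\ee
The idea is to use the dilatation field, as in Morawetz's decay
estimates~\cite{MOR}, together with the Gaussian localization of Bros and
Iagolnitzer~\cite{BI}.

By (\ref{temp}) we may assume that $\tau=\max|Y^\pm|$ is large, and we can set
$Y_\perp=0$. Let $E_n(y)=e^{-y}\sum_{l<n}y^l/l!$ and replace
\be
\label{gauss}
f_j(y)\to f_j(y)\,E_n(y^2/\tau),\qquad
g(x)\to g(x)\,E_n\Big(\sum_\nu(x^\nu)^2/\tau\Big).
\ee
This changes each weight by $O(\tau^{-n})$ in every Schwartz norm. The phase in
(\ref{H}) costs a power of $\tau$ that is independent of $n$. So it suffices to
bound the rate with the new weights, for each $n$.

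Let $\omega$ be the largest absolute frequency in $\hat f_1$, $\hat f_3$, and
$\omega'$ that in $\hat f_2$, $\hat f_4$, and define $\xi$, $\xi'$ with these
values. The inequality $\xi+\xi'>1$ means $(1-\xi)(1-\xi')<\xi\xi'$. Since the
supports are small, there is an $r>0$ with
\be
\label{r}
(1-\xi)/r<\xi,\qquad (1-\xi')\,r<\xi'
\ee
on the support of $\hat g$.

We now measure positions in units of $\tau$ and construct $V$. Let
$\pi(x)=([x^+]_+,[x^-]_+,x_\perp)$ be the projection onto the forward wedge
$x^\pm\ge0$. For small $\zeta>0$ put $Z=\pi(Y)+3\zeta e_0$, and let $d$ have the
components $d^+=rZ^+$, $d^-=Z^-/r$, $d_\perp=0$. On the wedge define
\be
u_0(x)=\min\Big(1,\ \zeta^{-1}\big[Z^0-t-|\vec x-\vec Z|\big]_+\Big)\,(x+d).
\ee
On the support of $u_0$ we have $x_\perp^2\le Z^+Z^-=d^+d^-$, so $x+d$ lies in
the closed forward cone. The prefactor does not increase along future null
rays, and the field $x+d$ has $\cC(k)=k^2$. Hence $u_0$ has $\cC(k)\le0$ for
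null $k$. We extend it by
\be
\begin{gathered}
u=(1-\psi)\,u_0\circ\pi+\psi\,\bar u,\qquad\psi=\min(1,[-t]_+),\\
\bar u^\pm=d^\pm+\min([x^\pm]_+,2),\qquad\bar u_\perp=0,
\end{gathered}
\ee
and set, with $v$ and $\eta$ from (\ref{simple}),
\be
\label{V}
V=u+Lv+\zeta\,\eta\,e_0 .
\ee

This field is admissible for large $L$, uniformly in $Y$. Indeed, $u$ is
Lipschitz, points forward and vanishes at $t=2$. It obeys
$\partial_\pm u^\mp\le0$, because $\bar u^\pm\ge(u_0\circ\pi)^\pm$ and
$\psi'\le0$. For null $k$, where $k^+k^-=k_\perp^2$, its contribution to $\cC$
is therefore at most $C|k||k_\perp|$ outside the wedge. There $Lv$ contributes
at most $-Lk_\perp^2/4$. Inside the wedge $v=0$ and $u=u_0$. The last term of
(\ref{V}) contributes at most $-\zeta(k^0)^2/16$ for $t>-1$. This proves (A)
for large $L$. For $t<-1$ we have $u=\bar u$ and
$\partial_+V^++\partial_-V^-\le2-L/2$, while $\eta$ gives the bound on
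$\beta_\pm$. This proves (B).

The useful properties of (\ref{V}) are $V_\perp(Y)=0$ and
\be
\label{Vbounds}
V^\pm(x)\le d^\pm+\zeta+L|x^\pm|,\qquad V^\pm(Y)\ge d^\pm+|Y^\pm| .
\ee
The original $f_1$ and $f_3$ grow at most as $e^{\omega|\im y|}$, and
\[
|E_n(y^2/\tau)|\le C_n\exp\big([4(\im y)^2-(\re y)^2]/2\tau\big).
\]
Maximizing over $x^-$, we find that on $\Gamma$ the new $f_1$ and $f_3$ are
bounded by $C_n\exp(\tau[\delta\omega(d^-+\zeta)+C\delta^2])$. For $f_2$ and
$f_4$ the same holds with $\omega'$ and $d^+$. On the other hand,
$g(x+iS)$ is bounded by $C\sup_qe^{-q\cdot S}$. The balance between this
growth and decay is given by
\begin{align}
&\omega(d^-+\zeta)+\omega'(d^++\zeta)-q\cdot V(Y)\nonumber\\
&\quad\le\omega\Big(\frac{1-\xi}{r}[Y^-]_+-\xi|Y^-|\Big)
+\omega'\Big((1-\xi')\,r\,[Y^+]_+-\xi'|Y^+|\Big)+C\zeta .
\label{gain}
\end{align}
By (\ref{r}) this is less than $-c$ for small $\zeta$. We fix $\zeta$ in this
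way, and then $L$.

Since $H$ is holomorphic in the tube, we may shift the integration in
(\ref{rate}) from $x$ to $x+i\delta S(x)$. We take $S(x)=V(Y+x/2)+V(Y-x/2)$ for
$|x|\le1$, and $S(x)=S(x/|x|)$ beyond.

For $|x|\le1$, both currents lie on $\Gamma$, up to a common imaginary
translation of order $\delta|x|$, and $S=2V(Y)+O(|x|)$. By (\ref{master}),
(\ref{gauss}) and (\ref{gain}), the integrand is at most $(m_{\min}\ell)^{-M}$
times a power of $\tau$ times
\be
\exp\Big(\tau\big[-c\,\delta+C\delta|x|-|x|^2/2+C\delta^2+C\delta m_0\big]\Big).
\ee
Choosing $\delta$ and $m_0$ small makes this exponentially small in $\tau$.

For $|x|>1$, a cruder bound is enough. By (S), continuing $W$ to
$x+i\delta S$ costs at most $\exp(C\delta\tau\sum|\omega_j|)$. The new
$\hat f_j$ have Gaussian tails of width $\tau^{-1/2}$. So (\ref{temp}) bounds
$\theta^jH$ by $(m_{\min}\ell)^{-M}e^{C\delta\tau}$ times a polynomial in
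$\tau$ and $|x|$. The factor $e^{-\tau|x|^2/2}$ from (\ref{gauss}) wins for
small $\delta$. This proves (\ref{late}).

To finish, insert (\ref{iter}) into (\ref{rate}) and integrate by parts in
$\omega_j$ and $x$. The operator $\cD_K$ produces powers of $Y$ and new weights
$\hat f_j$, $\hat g$, whose supports are no larger than before. Hence
(\ref{late}) gives
\be
\label{final}
|B_K(\theta)\,\Sigma(Y)|\le C\,\mu^{K-M'}(1+|Y|)^{-3}.
\ee
The initial data at $\mu=1$ decay in the same way. The coefficients and the
remainder in the expansion of $\Sigma(Y)$ are therefore integrable over $Y$.
By (\ref{prompt}), only integer powers of $\mu=\lambda^2$ occur. Since $K$ is
arbitrary, (\ref{main}) is proved.

\section{Massless quarks, renormalons and threshold moments}

The auxiliary regulators can now be removed. Keep $m_e^2=c_e\lambda^2$ on any
chosen set of lines, give the others $m_e^2=\rho$, and put $\ell^2=\rho$. We
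claim that {\em as $\rho\to0$,}
\be
\label{rho}
\Sigma_G=\sum_{j\le0}\sum_k\rho^j\ln^k\!\rho\;\Sigma_{jk}(\lambda)
+O(\rho^{1/2}\mu^{-M''}),
\ee
{\em where the sums are finite and every $\Sigma_{jk}$ has an expansion of the
form (\ref{main}).}

To obtain (\ref{rho}), repeat the steps from (\ref{bfun}) to (\ref{final})
with $\rho$ as the small parameter and $\mu$ as one of the other variables. For
fixed $K$, the derivatives $\partial/\partial\mu$ in $\cD_K$ and the factor
$m_{\min}^{-M}$ cost a fixed power of $\mu$. The exponents $j$ are integers by
(\ref{main}), applied at fixed $\mu$.

Now put $\rho=c\mu^n$, which is a special case of (\ref{masses}). The left
hand side of (\ref{rho}) then has an even expansion for each small $c>0$. The
functions $c^j\ln^kc$ are linearly independent, so finitely many values of $c$
isolate the combinations
\[
\mu^{nj}\sum_{l\ge k}\binom lk(n\ln\mu)^{l-k}\,\Sigma_{jl}.
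\]
Descending in $k$, we find that each $\Sigma_{jk}$ has an even expansion up to
$O(\mu^{n/2-M''-1})$. As $n$ is arbitrary, the claim follows.

Counterterms are local vertices and are included in our class of graphs. Their
coefficients are polynomials in $\lambda^2$, $1/\rho$ and logarithms. The
residue of a massless quark leg depends on $\lambda$ only through logarithms.
Consequently, {\em whenever the renormalized cross section with massless
quarks and gluon mass $\lambda$ is finite, it has the expansion (\ref{main})
at every order in $\alpha_s$.} Any divergence left unregulated by $\lambda$ has
a coefficient of the same form. This applies in particular to the
gauge-invariant model of Ref.~\cite{FHMT}, without its heavy quark and with a
Higgs mass of order $\lambda$. There the vertices with an odd power of
$\lambda$ are those with an odd number of scalar lines, and each graph contains
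an even number of them.

One may also assign the mass $\lambda$ to a single gluon line. Its Mellin
transform in $\lambda^2$ gives the Borel transform of a chain of fermion loops
on that line~\cite{BBZ}. The IR poles then lie at integer $u$. There is no
renormalon at $u=1/2$, however many other gluons the graph contains. Both tests
proposed in Ref.~\cite{KOR}, a gluon mass and a chain insertion in the
non-abelian graphs, thus give no linear term in the cross section, at two
loops or beyond.

The weight $\varphi$ may contain $z^{N-1}$, cut off smoothly just above
$z=1/4$. The weight that is omitted is exponentially small in $N$. For every
$N$, these moments have no term of order $\lambda/Q$, neither the $N\lambda/Q$
of the Wilson line approximation nor one from the terms which that
approximation drops. Relative to the leading power, IR sensitivity starts no
earlier than $\lambda^2/Q^2$, up to logarithms. In this sense the question left
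open in Ref.~\cite{BEN} is settled.

The result has limits. It concerns the IR sensitivity of each order of
perturbation theory, and makes no claim about effects invisible there or about
uniformity in $N$. The weights must be smooth and must not resolve the hadronic
final state. A weight on that state would spoil property (i), which is why
there is no conflict with the $1/Q$-corrections to event shapes. For
$\xi+\xi'\le1$ we have proved that the powers are even only for the rate at a
fixed distance from the collision, Eq.~(\ref{prompt}). Whether secondary
collisions contribute an odd power to the time-integrated cross section in that
region remains open.

\end{document}
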